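# Exact circuit distances and optimal outcome counts for logical Pauli readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** A redundant logical readout can lose most of its distance when it is compiled into gates, because one data fault corrupts every check that reaches the qubit later. An and Yang expressed the phenomenological distance of a gauged readout through a weighted spatial minimum. For bare-ancilla circuits they proved an upper bound, and their best schedule at target distance five had distance three. We prove that their formula is the exact circuit distance of an optimal schedule for every check matrix of column weight at most two, every logical support and every measurement allocation. No outcome, ancilla or gate is added. In particular, their $m^2$-outcome Bacon–Shor readout reaches circuit distance $m$ for all $m$. Equality can fail at column weight three, but every low-density parity-check code recovers the full phenomenological distance with a constant factor more outcomes. Finally, we drop the fixed check family: a gauged readout of the $m\times m$ Shor code at distance $m$ with checks of weight at most $k$ needs exactly $m\lceil (m-2)/(k-2)\rceil$ outcomes.

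## I. Introduction

Fault-tolerant computation on a stabilizer code relies on measuring logical Pauli operators. Lattice surgery [1] and gauging [2] do this by writing the operator as a product of smaller checks. Since the outcomes are noisy, these checks are repeated or supplemented by redundant products, and the original checks of the code are measured alongside them.

An and Yang [3] recently found the exact distance of such a readout when data errors and outcome errors are separate faults. They used it to lower the outcome count for the $m\times m$ Bacon–Shor and generalized Shor codes from $m(2m-1)$ to $m^2$. In a circuit, however, a data qubit can fail between two of its CNOTs. They showed that this reduces the distance of a serial schedule to one, and their search over 1,024 schedules at $m=5$ found no distance above three. We ask whether some schedule keeps the phenomenological distance, and whether $m^2$ outcomes are needed.

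Our main theorem answers the first question exactly for *matchable* checks, meaning that each qubit lies in at most two distinct checks. This class includes Bacon–Shor codes, generalized Shor codes and surface codes on any surface. For every allocation, reordering the CNOTs recovers the whole phenomenological distance. The statement is false at column weight three. A second theorem covers all low-density parity-check (LDPC) codes at a constant cost in outcomes. A third determines the minimum outcome count for the Shor code over all gauged readouts with a given check weight.

The gap between data-syndrome codes [4] and circuits is well known. Delfosse and Reichardt describe an internal fault as a suffix of a column of the measurement matrix, and they construct short sequences for logical measurement on small codes [5]. General short syndrome sequences use products of checks that may have high weight [6,7]. Anker and Marvian protect data-syndrome codes with flag qubits [8], and distance-preserving rewrites and verified cat states also use extra ancillas [9,10]. Our first two theorems use only the given checks, with one bare ancilla per outcome.

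Earlier bare-ancilla results on memory distance [11,12] concern errors that spread from an ancilla to the data. Here the errors spread from a data qubit to many records. Recent surgery schemes prove phenomenological distance bounds [13,14], and Ref. [14] searches for good circuits on particular codes. We also borrow the idea of disjoint logical representatives [15] and three standard graph tools: distance levels, splitting off edges, and edge coloring [16–18].

Section II gives the exact circuit distance, Section III treats general sparse checks, and Section IV gives the optimal outcome count. Section V works out examples. Proofs not completed in the main text are in the Supplemental Material.

## II. Exact circuit distances and check ordering

### A. Circuit model and readout predicate

We use the measurement family of Ref. [3]. Let $H$ be a binary $X$-check matrix, and let $w\ne0$ be the support of the measured $X$-type operator $L$. A gauging graph $G$ on this support has an edge qubit in $|0\rangle$ on each edge. Its Gauss checks $A_v=X_v\prod_{e\ni v}X_e$ multiply to $L$. A simple graph $K$ on the same vertices selects pair products $A_uA_v$. Put $\delta_K=1+\min_v\deg_K(v)$.

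An *allocation* measures each Gauss check and selected pair product $T\ge1$ times, and row $j$ of $H$ a total of $Tc_j$ times, where $c_j\ge0$. Let $H_c$ contain $c_j$ copies of row $j$. By Theorem 1 and Proposition 1 of Ref. [3], the phenomenological distance is

$$
d_{\rm ph}=\min\{T\delta_K,\ \Gamma_T(H_c,w)\},\qquad
\Gamma_q(H,w)=\min_{w\cdot y=1}\bigl[\operatorname{wt}(y)+q\operatorname{wt}(Hy)\bigr]. \tag{1}
$$

In the circuit, each record has its own ancilla. The ancilla is prepared in $|+\rangle$, controls one CNOT onto each qubit of its check, and is measured in $X$. A *schedule* $\mathcal S$ is any ordering of these commuting CNOTs. For $T=1$ this is the one-epoch circuit family of Ref. [3]. For $T>1$ all copies share one epoch and may be interleaved.

A fault is an outcome flip, or any Pauli error on one input qubit, preparation, idle step or CNOT. A readout is *accepted and wrong* if both of the following hold.

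- No original-check record is flipped.
- For some vector $z$ of odd weight, every copy of $A_v$ is flipped by $z_v$ and every copy of $A_uA_v$ by $z_u+z_v$.

The distance $d_{\rm bare}(\mathcal S)$ is the least number of faults giving such a readout.

Each data or edge qubit has a *list* of the records that act on it, in time order. The $X$ part of a fault affects no record. A $Z$ on an ancilla flips only its own record, while a $Z$ on a target propagates to every later control. Hence **a fault flips no record, one record, or a suffix of one list**. Every suffix occurs, through a $ZZ$ fault after its first gate. Every choice of lists is realized by some schedule, since the targets can be processed one at a time. It therefore suffices to choose the lists.

### B. Splitting the Gauss record

**Lemma 1.** *For every simple graph $K$, the Gauss checks and selected pair products contain $\delta_K$ disjoint sets, each with product $L$.*

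Each such set can stand in for a measurement of $L$. Define the *direct circuit* to consist of original checks and several copies of a record $R$ that measures $L$ itself. It *fails* when every copy of $R$ is flipped and no original check is flipped.

**Lemma 2.** *Suppose a direct circuit uses at most $T\delta_K$ copies of $R$ and at most $Tc_j$ copies of row $j$, and cannot fail with fewer than $D$ faults. Then, for every $G$, the gauged circuit has a schedule with $d_{\rm bare}\ge D$.*

Both lemmas are proved in Sec. S1.

### C. The spatial minimum as a circuit distance

**Theorem 1 (Exact circuit distance).** *Let every column of $H$ have weight at most two. For every nonzero $w$ and every choice of $c$, $T$, $K$ and $G$,*

$$
\max_{\mathcal S}\,d_{\rm bare}(\mathcal S)=\min\{T\delta_K,\ \Gamma_T(H_c,w)\}. \tag{2}
$$

The row weights and copy counts are unrestricted.

The upper bound holds for every $H$ and every schedule. Flipping all Gauss and pair records that contain a vertex of minimum degree in $K$ costs $T\delta_K$. A minimizing input error $y$, with flips on all copies of its violated checks, costs $\Gamma_T(H_c,w)$.

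For the lower bound, we view the qubits as edges of a graph on the checks and sort the checks into distance levels. Each level defines a block of records, and each qubit meets the block of its own level first. Every block contains two copies of $R$, except for a final block with one copy when $d_{\rm ph}$ is odd. A failure with fewer than $d_{\rm ph}$ faults would need as many faults in each block as it has copies of $R$, which is a contradiction. Section S2 gives the proof.

**Corollary 1.** *For matchable checks, the minimum outcome count at any target distance within this family is the same for bare-ancilla circuits as for the phenomenological model. In particular, every optimal Shor-family allocation in Corollary 1 of Ref. [3] has a schedule of distance $m$.*

### D. Is the column-weight condition needed?

**Proposition 1.** *There is a matrix of maximum column weight three and an allocation with $d_{\rm ph}=4$ for which every schedule has $d_{\rm bare}\le3$.*

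*Proof.* Let $e_0,\dots,e_3$ be the unit vectors of $\mathbb F_2^4$ and put $h_i=\mathbf 1+e_i$. Let $H$ have columns $h_0,h_0,h_0,h_0,h_1,h_2,h_3,e_3$, and let $w$ select the first four qubits. Take $T=1$, all $c_j=1$, and $K$ complete, so $\delta_K=4$. Since $h_0+h_1+h_2+e_3=0$, the support $w$ is outside the row space of $H$.

The sum of $h_0$ and $s$ of the columns $h_1,h_2,h_3$ has weight $3,2,1,4$ for $s=0,1,2,3$. Using the last column costs one and saves at most one. Hence $\Gamma_1=4$.

In any schedule, the last two records on the qubit with column $h_1$ form $h_1+e_i$ for some $i\in\{0,2,3\}$. Combine this suffix with an input error on the first qubit. The Gauss record is then consistent and wrong. The syndrome is $e_0+e_1+e_i$, which equals $e_1$, $h_3$ or $h_2$. One outcome flip or one further input error cancels it. ∎

## III. Scheduling general sparse checks

Proposition 1 shows that extra outcomes are sometimes necessary. It is not evident that a constant factor suffices. The value $\Gamma_q$ stops growing once it reaches the weight of the lightest undetected parity-flipping error, so a schedule that keeps only a fraction of $\Gamma_q$ need not reach the target for any $q$.

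**Theorem 2 (Full distance at constant overhead).** *Let $H$ have column weights at most $\Delta$ and row weights at most $\kappa$, where $\Delta,\kappa\ge1$, and set*

$$
\lambda=(2\kappa-1)\bigl[(\Delta+1)^2+2\bigr]. \tag{3}
$$

*Take any nonzero $w$ and any allocation, with phenomenological distance $d_{\rm ph}$. After $T$ is replaced by $\lambda T$, some schedule has $d_{\rm bare}$ at least this original value $d_{\rm ph}$.*

For an LDPC family, the optimal circuit and phenomenological outcome counts therefore differ by at most a constant factor. The constant is independent of the code length, the target distance, the weight of $L$ and the copy counts.

The schedule divides the records into $2\kappa-1$ segments. Each qubit has a check in which no other qubit starts with the same segment. A fault in the middle of a qubit's first segment must then be hidden by another fault, and that other fault pays for the damage. Section S3 makes this precise by averaging over snapshots of the data error.

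## IV. Measurement allocation without a fixed check family

The count $m^2$ is optimal only for adjacent-column checks and pair products on one gauged column. We now allow any columns, products and auxiliary qubits.

In the $m\times m$ generalized Shor code, let $L_j$ be the product of $X$ over column $j$. The $X$-type data operators that commute with all $Z$ stabilizers are exactly the products of the $L_j$. Even products are stabilizers, and odd products represent $L$.

Consider a fixed collection of $X$-type checks on the data and on any number of auxiliary qubits prepared in $|0\rangle$. Call a subset *closed* if its product acts trivially on the auxiliary qubits. The collection is a *gauged readout* if every closed product is a product of the $L_j$ and at least one is odd. The first condition says that the measurements reveal no data operator that anticommutes with a stabilizer.

An accepted wrong readout flips the parity of every closed subset with odd product, and of no other closed subset. This class contains the Shor-family readouts of Ref. [3]. As there, we count the $X$-type outcomes.

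**Theorem 3 (Minimum outcome count).** *Let $m,k\ge3$. Among gauged readouts of the $m\times m$ generalized Shor code with checks of weight at most $k$, the minimum number of outcomes giving distance $m$ is*

$$
N^*(m,k)=m\left\lceil\frac{m-2}{k-2}\right\rceil. \tag{4}
$$

*The lower bound holds even if only input errors occur. It is attained by a bare-ancilla circuit that has distance $m$ under every schedule and can be run in at most $k$ CNOT layers.*

To attain the bound, put $p=\lceil(m-2)/(k-2)\rceil$ and cover each column by a chain of $p$ checks. Consecutive checks share one auxiliary qubit, and each data qubit occurs once. A chain has room for $pk-2(p-1)\ge m$ data qubits, and its product is $L_j$.

An accepted wrong readout changes the parity of all $m$ chains. The chains share no qubits, so each fault changes at most one, and the distance is $m$. For the depth we use König's theorem: a bipartite graph of maximum degree $k$ has a proper edge coloring with $k$ colors [16].

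For $k\ge m$ this is the elementary protocol that measures $m$ disjoint representatives. The main content of the theorem is the matching lower bound for every $k$, proved in Sec. S4.

Weight three already gives $m(m-2)<m^2$ outcomes. At the check weight $2m$ used in Ref. [3], the optimum is $m$. If the final $Z$ measurements of the auxiliary qubits are also counted, the chains use $m(2p-1)$ outcomes, which is below $m^2$ for every $k\ge4$.

## V. Examples and design implications

### A. An explicit schedule with $m^2$ outcomes

The one-round allocation of Ref. [3] uses a complete pair graph and $m-j$ copies of $C_j=L_{j-1}L_j$. It has a particularly simple optimal schedule. For $0\le i<m$, with congruences modulo $m$, define

$$
B_i=\{A_uA_v:u\ne v,\ u+v\equiv i\}\cup\{A_v:2v\equiv i\}\cup\{C_1,\dots,C_i\}. \tag{5}
$$

These groups partition the $m^2$ records, and $B_i$ has product $L_i$. Let every qubit meet the groups in increasing order.

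A qubit in column $j$ meets no group before $B_j$. It meets $B_j$ once and each later group twice. An edge qubit meets each group zero or two times. A fault therefore changes the parity of at most one group. An accepted wrong readout changes all $m$ parities, so the distance is $m$.

The depth is linear in $m$ for any simple $G$. Label each data qubit by its row, and each edge qubit $\{u,v\}$ by $u+v \bmod m$. In step $i+\rho$, apply the CNOTs of $B_i$ to the targets labeled $\rho$. There are $2m-1$ steps, and each qubit takes part in at most three CNOTs per step. König's theorem gives at most $6m-3$ layers.

**Table I.** Shor-family readouts at $m=5$. The first row is quoted from Ref. [3], and the others follow from the constructions above. The first two rows use a complete gauging graph.

| Readout | Outcomes | Largest check | CNOTs | Layers | Circuit distance |
|---|---|---|---|---|---|
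| Best schedule of Ref. [3] | 25 | 10 | 205 | 10 | 3 |
| Same records, Eq. (5) | 25 | 10 | 205 | $\le27$ | 5 |
| Chains, $k=3$ | 15 | 3 | 45 | 3 | 5 |
| Chains, $k=4$ | 10 | 4 | 35 | 4 | 5 |
| Columns, $k=5$ | 5 | 5 | 25 | 5 | 5 |

### B. Other matchable codes

In the rotated surface code of odd distance $d$, there are $(d+1)/2$ $X$ checks between qubit columns $j-1$ and $j$, for $1\le j<d$. Gauge the middle column, take $T=1$ and $K$ complete, and measure each of these checks $\min\{j,d-j\}$ times.

A parity-flipping error has a maximal run of odd columns $i,\dots,i'$ through the middle. Its cost in Eq. (1) is at least $(i'-i+1)+i+(d-1-i')=d$. Theorem 1 thus gives circuit distance $d$ with $(d+1)(d^2-1)/8$ original-check outcomes. Asymptotically, this is one quarter of the count for $d$ full rounds.

Theorem 1 does not require disjoint representatives. Let $H$ be the vertex-edge incidence matrix of the complete graph on five vertices, with $w=\mathbf 1$. Then $\Gamma_1=3$. Every representative is the complement of a cut and uses at least four of the ten qubits, so no three are disjoint. Circuit distance three is still attained with one copy of each original check whenever $\delta_K\ge3$.

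## VI. Verification and scope

All new results have direct proofs, and none relies on numerical work. The only external theorems used in the proofs are the edge-coloring theorems of König, Vizing and Fournier.

The distance studied here is that of Ref. [3], and it protects the reported logical value. It does not bound residual $X$ errors, which depend on the gauging graph and the surrounding error correction. We assume that all required CNOTs are available. We have not optimized the constant $\lambda$ or the depth of the general schedules.

## VII. Conclusion

For matchable checks, Eq. (1) is the exact distance of the best bare-ancilla circuit. Measurements can therefore be allocated in the phenomenological model and scheduled afterward at no loss. For all LDPC codes the same procedure costs a constant factor in outcomes, and some cost can be unavoidable from column weight three onward. For the Shor code, the $m^2$-outcome readout reaches full circuit distance, and Eq. (4) gives the exact cost when the checks can be chosen freely.

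---

# Supplemental material

## S1. Gauss-record proofs

### Proof of Lemma 1

A simple graph of maximum degree $t$ has a proper edge coloring with $t+1$ colors [17]. If its vertices of degree $t$ are pairwise nonadjacent, then $t$ colors suffice [18].

Fix $r\ge0$. We show by induction on the number of edges that minimum degree at least $r$ gives $r+1$ disjoint sets with product $L$. There are three cases.

1. Some edge has both ends of degree greater than $r$. Delete it and apply induction.

2. No such edge exists, but some vertex $v$ has degree at least $r+2$. Its neighbors all have degree $r$, so two of them, $a$ and $b$, are nonadjacent. Replace the edges $va$ and $vb$ by $ab$. The new graph is simple, has fewer edges, and has minimum degree at least $r$. In the sets given by induction, replace any use of $A_aA_b$ by the two records $A_vA_a$ and $A_vA_b$.

3. Otherwise all degrees are $r$ or $r+1$, and the vertices of degree $r+1$ are pairwise nonadjacent. Color the edges properly with $r+1$ colors. A vertex $v$ of degree $r$ misses exactly one color, and we add $A_v$ to that color class. Each class now covers every vertex once, so its product is $L$. ∎

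### Proof of Lemma 2

By Lemma 1, we can assign disjoint sets $F_i$ of Gauss and pair records, each with product $L$, to the copies $R_i$ of $R$. Each $F_i$ meets a support qubit an odd number of times and an edge qubit an even number of times.

In each data list, replace $R_i$ by the records of $F_i$ on that qubit, placed consecutively. In each edge list, also keep each $F_i$ consecutive. Put unused records last and ignore their results. Declare $R_i$ flipped when $F_i$ has an odd number of flips.

A suffix on a data qubit then acts as a suffix of the direct list, possibly empty. A suffix on an edge qubit flips at most one $R_i$. A record flip affects at most one direct record. Thus each gauged fault acts as at most one direct fault.

In an accepted wrong readout, every $R_i$ is flipped by $\sum_v z_v=1$, and no original check is flipped. The direct circuit therefore fails, which requires at least $D$ faults. ∎

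## S2. Exact distance for matchable checks

We prove the lower bound in Theorem 1. In this section and the next, put $D=d_{\rm ph}$ and write $c_j$ for the total count $Tc_j$. Then

$$
\operatorname{wt}(y)+\sum_{j:(Hy)_j=1}c_j\ \ge\ D\qquad\text{whenever } w\cdot y=1. \tag{S1}
$$

By Lemma 2, it suffices to schedule a direct circuit with $D$ copies of $R$.

### Levels

Form a multigraph whose vertices are the rows of $H$ and a boundary vertex $*$, with $c_*=0$. A qubit in two rows is an edge between them. A qubit in one row joins that row to $*$, and a qubit in no row is a loop at $*$. The parity of a walk is the sum of $w_x$ over its edges, modulo two.

For $\epsilon\in\mathbb F_2$, let $a(u,\epsilon)$ be the minimum of $c_v+t$ over all vertices $v$ and all walks from $v$ to $u$ of length $t\ge0$ and parity $\epsilon$. It is infinite if there is no such walk. For every vertex $u$ and edge $x=uv$,

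$$
a(u,0)\le c_u,\qquad a(v,\epsilon+w_x)\le a(u,\epsilon)+1,\qquad a(u,0)+a(u,1)\ge D. \tag{S2}
$$

The first two inequalities are immediate. For the third, join two minimizing walks at $u$ to obtain an odd walk. The edges used an odd number of times form a vector $y$ with $w\cdot y=1$, whose syndrome is supported on the ends of the walk. Now apply Eq. (S1).

Define the level $\ell(u)=\min\{a(u,0),a(u,1)\}$. Levels of adjacent vertices differ by at most one. For $1\le b\le\lceil D/2\rceil$, set

$$
M_b=\{u:\ell(u)\ge b\},\qquad S_b=\{u:a(u,1)<b\},\qquad w^b=w+\sum_{j\in S_b}H_j,
$$

where $H_j$ is row $j$. The sets $M_b$ and $S_b$ are disjoint, and

$$
u\in S_b\quad\Longrightarrow\quad a(u,0)\ge D+1-b\ge b. \tag{S3}
$$

Neither set contains $*$, since $a(*,0)=0$. Let $E_b$ be the set of edges $uv$ with $\min\{\ell(u),\ell(v)\}=b-1$. The sets $E_b$ are disjoint, and they have two further properties.

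**(a)** *An edge with exactly one end in $M_b$ belongs to $E_b$.* This holds because adjacent levels differ by at most one.

**(b)** *If an edge $x=uv$ has no end in $M_b$ and $w^b_x=1$, then $2b=D+1$ and $x\in E_b$.*

To prove (b), let $\epsilon_u$ and $\epsilon_v$ indicate membership in $S_b$. Then $a(u,\epsilon_u)=\ell(u)$ and $a(v,\epsilon_v)=\ell(v)$. The condition $w^b_x=1$ says that $\epsilon_u+w_x\ne\epsilon_v$. Equation (S2) gives

$$
D\le\ell(u)+1+\ell(v)\le 2b-1\le D.
$$

Equality holds throughout, so $2b=D+1$ and both levels equal $b-1$.

### Schedule

For $2b\le D$, block $b$ has three stages.

1. One copy of $R$ and one copy of each row in $S_b$.
2. One copy of each row in $M_b$.
3. Another copy of $R$ and another copy of each row in $S_b$.

For $2b=D+1$, omit stage 1. In total there are $D$ copies of $R$.

These blocks fit within the allocation. Label a use of row $u$ in stage 2 or 3 by $b$, and a use in stage 1 by $D+1-b$. The labels for a given row are distinct positive integers. By Eq. (S3) and the definition of $M_b$, none exceeds $a(u,0)\le c_u$.

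In every list, keep each block consecutive and its stages in order. **On a qubit in $E_b$, put block $b$ first.** All other choices are arbitrary.

### Counting faults

Suppose that fewer than $D$ faults cause a failure. Assign a record flip to the block of its record, and a suffix to the block of its first record.

Fix $b$, and let $\pi_i$ be the parity of the flips in stage $i$ of block $b$. In a failure, no stage-2 record is flipped and $\pi_3=1$. Also $\pi_1=1$ if stage 1 is present. An input error on qubit $x$ changes each of $\pi_1$ and $\pi_3$ by $w^b_x$.

Call a fault *tame* if its effect on the stage-2 records and on $\pi_3$ is either nothing or that of an input error on an edge with both ends in $M_b$.

*Not all faults are tame.* Otherwise, let $y$ be the sum of the corresponding edges. Its syndrome is supported on $M_b$, and it vanishes there because no stage-2 record is flipped. Hence $Hy=0$ and $w\cdot y=w^b\cdot y=\pi_3=1$. Since $\operatorname{wt}(y)<D$, this contradicts Eq. (S1).

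*Faults assigned to other blocks are tame.* On block $b$, such a fault acts trivially or as an input error on some qubit $x$. In the second case block $b$ is not first on $x$, so $x\notin E_b$. By (a) and (b), either both ends of $x$ lie in $M_b$, or neither does and $w^b_x=0$.

Thus at least one fault is assigned to block $b$.

Now let $2b\le D$, and suppose that exactly one fault $\varphi$ is assigned to block $b$. Every other fault flips an even number of stage-2 records and changes $\pi_1$ and $\pi_3$ equally. The total pattern also has these two properties, so $\varphi$ has them. There are two cases.

- If $\varphi$ flips two stage-2 records, it is a suffix on an edge with both ends in $M_b$. It contains all of that qubit's records in stages 2 and 3, so it is tame.
- If $\varphi$ flips no stage-2 record, it is tame unless it changes both $\pi_1$ and $\pi_3$. In that event it is a suffix beginning in stage 1. Its edge $x$ then has no end in $M_b$ and satisfies $w^b_x=1$, contrary to (b).

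In both cases all faults are tame, which is impossible. Each block with $2b\le D$ therefore has at least two faults. The total is at least $2\lfloor D/2\rfloor+(D\bmod 2)=D$, a contradiction. ∎

## S3. Constant overhead for sparse checks

We prove Theorem 2. The case $D=1$ is trivial, so assume $D\ge2$. Discard rows with $c_j=0$, and then discard qubits that lie in no row. By Eq. (S1), the discarded qubits are outside the support of $w$.

Number the remaining rows from one, and treat $w$ as row $0$ with $c_0=D$. A vector $y$ *violates* row $j\ge1$ if $H_j\cdot y=1$, and violates row $0$ if $w\cdot y=0$. Then every $y$ satisfies

$$
\operatorname{wt}(y)+\sum_{j\ge0\ \text{violated}}c_j\ \ge\ D. \tag{S4}
$$

### Schedule

For each qubit $x$, choose a row $j(x)\ge1$ containing it, and join $x$ to the other qubits of that row. Every $t$-vertex subgraph of the resulting graph has at most $(\kappa-1)t$ edges, and hence a vertex of degree at most $2\kappa-2$. The graph therefore has a proper vertex coloring with $\chi=2\kappa-1$ colors. Each $x$ is the only qubit of its color in row $j(x)$.

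Put $\mu=(\Delta+1)^2$. For each color, form a *segment* with three consecutive parts.

1. The *opening* contains one copy of each row $j\ge1$.
2. The *body* contains $\mu c_j$ copies of each row $j\ge0$. Copy $i$ has time stamp $i/(\mu c_j)$, for $1\le i\le\mu c_j$. The body is ordered by stamp, with ties broken arbitrarily.
3. The *closing* contains one more copy of each row $j\ge1$.

Each qubit goes through the segments one after another, beginning with the segment of its own color. This uses $\chi(\mu c_j+2)\le\lambda c_j$ copies of row $j\ge1$, and $\chi\mu D\le\lambda T\delta_K$ copies of $R$. By Lemma 2, it remains to show that a failure needs $D$ faults.

### Faults in the bodies

Consider a failure, and locate each suffix fault at its first record. Call it a *home* fault if it lies in the first segment of its qubit, and an *away* fault otherwise. Let $f_r$ count record flips and $f_a$ count away faults. Let $f_1$ count qubits with a home fault, and let $f_1+f_2$ be the number of home faults.

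Let $\beta$ count suffix faults located in bodies. We claim that

$$
\beta\le f_r+2f_2+(\Delta+1)f_a. \tag{S5}
$$

Away faults contribute at most $f_a$. Home faults on qubits with two or more home faults contribute at most $2f_2$.

It remains to count qubits $x$ whose only home fault lies in the body of their segment $s$. This fault flips the closing copy of row $j(x)$ in $s$ but not the opening copy. Neither copy is flipped overall, so some other fault affects the two copies differently.

That other fault is either a flip of one of the two records, or a suffix located in $s$ on another qubit of row $j(x)$. In the second case it is an away fault, by the coloring. The pair $(j(x),s)$ determines $x$. Each record flip is therefore charged at most once, and each away fault at most $\Delta$ times. This proves Eq. (S5).

### Averaging

Choose a segment $s$ and a time $\tau\in(0,1]$ uniformly and independently. Define a snapshot $y$ by letting $y_x$ be the parity of the suffix faults on $x$ located in any of the following places:

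- a segment that precedes $s$ in the list of $x$;
- the opening of $s$;
- the body of $s$, with stamp less than $\tau$.

A qubit without a home fault has $y_x=0$ whenever $s$ is its own segment. Hence

$$
\mathbb E\operatorname{wt}(y)\le f_1+(1-1/\chi)f_a. \tag{S6}
$$

Associate copy $i$ of row $j$ in the body of $s$ with the interval $I=\bigl((i-1)/(\mu c_j),\ i/(\mu c_j)\bigr]$. Suppose that this copy has no record flip, and that no qubit of row $j$ has a fault in the body of $s$ with stamp in $I$. For every $\tau\in I$, the flip of this copy then equals the parity of $y$ on row $j$. Since the pattern is a failure, $y$ does not violate row $j$.

Violations are thus confined to at most $f_r+(\Delta+1)\beta$ intervals, counted over all rows and segments. An interval for row $j$ is selected with probability $1/(\chi\mu c_j)$ and carries weight $c_j$ in Eq. (S4). By Eq. (S5) and $\Delta\ge1$,

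$$
f_r+(\Delta+1)\beta\le(\Delta+2)f_r+2(\Delta+1)f_2+(\Delta+1)^2f_a\le\mu(f_r+f_2+f_a).
$$

Taking expectations in Eq. (S4) and using Eq. (S6) gives

$$
D\le f_1+\Bigl(1-\frac1\chi\Bigr)f_a+\frac{f_r+f_2+f_a}{\chi}\le f_1+f_2+f_a+f_r.
$$

The right side is the total number of faults. ∎

## S4. Outcome-count optimum

We prove the lower bound in Theorem 3. Recall that $p=\lceil(m-2)/(k-2)\rceil$.

### Every column is measured

Let $U\subseteq\mathbb F_2^m$ be the space of vectors $u$ for which $\prod_jL_j^{u_j}$ is a closed product. Suppose that a nonzero $v$ is orthogonal to $U$. Put one input $Z$ error in each column with $v_j=0$. These are fewer than $m$ faults, and they change a closed parity labeled $u$ by $u\cdot(\mathbf 1+v)=u\cdot\mathbf 1$. The readout is accepted and wrong. Distance $m$ therefore forces $U=\mathbb F_2^m$.

Keep an independent set of checks that generates the same group. Call a subset $I$ of these checks *reduced* if each of its members lies in a closed subset of $I$. Let $\mathcal C(I)$ be the binary space of closed subsets of $I$, and let $r(I)$ be its dimension. Let $n(I)$ be the number of columns that occur in their products. Independence gives $r(I)\le n(I)$.

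Deleting the checks that lie in no closed subset leaves a reduced set $I_0$ with $r(I_0)=n(I_0)=m$.

### Counting incidences

Let $I$ be nonempty and reduced. Its incidence matrix on the auxiliary qubits has rank $|I|-r(I)$, so it uses at least that many auxiliary qubits. Each of them lies in at least two checks of $I$, since a check that is alone on an auxiliary qubit belongs to no closed subset. Every data qubit in the $n(I)$ columns lies in at least one check. Hence

$$
k|I|\ \ge\ m\,n(I)+2\bigl(|I|-r(I)\bigr)\ \ge\ (m-2)\,n(I)+2|I|.
$$

Since $n(I)\ge1$ and $(m-2)/(k-2)>p-1$, the integer

$$
\eta(I)=|I|-(p-1)\,n(I)
$$

is at least one.

### Removing one dimension at a time

We show by induction on $r(I)$ that every reduced set satisfies $\eta(I)\ge r(I)$. If $r(I)=0$, then $I$ is empty and the claim holds.

Otherwise, each check in $I$ defines a nonzero linear functional on $\mathcal C(I)$, recording whether it belongs to the closed subset. Each of the $n(I)$ columns defines one too, recording whether it occurs in the product. For a nonzero functional $\phi$, let $s_\phi$ count the checks and $n_\phi$ the columns that define it. Then

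$$
\sum_{\phi\ne0}\bigl[s_\phi-(p-1)n_\phi\bigr]=\eta(I)\ge1.
$$

Choose $\phi$ with a positive term, so that $s_\phi\ge1$. Delete its $s_\phi$ checks to obtain $I'$. Then $\mathcal C(I')=\ker\phi$.

Over $\mathbb F_2$, no other nonzero functional vanishes on $\ker\phi$. Thus $I'$ is reduced, with $r(I')=r(I)-1$ and $n(I')=n(I)-n_\phi$. It follows that $\eta(I)\ge\eta(I')+1\ge r(I)$.

Applying this to $I_0$ gives $|I_0|\ge(p-1)m+m=pm$. The chains of Section IV attain this count, which proves Eq. (4). ∎
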